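\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\eps}{\varepsilon}

\title[Heisenberg uniqueness for nonlinear equations]{Lattice crosses and Heisenberg uniqueness\\ for nonlinear Klein--Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
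Hedenmalm and Montes-Rodr\'iguez proved that a lattice cross with spacings $\alpha,\beta$ is a uniqueness set for the free Klein--Gordon equation exactly when $\alpha\beta\le1$. We show that the same threshold governs nonlinear equations and equations with rough potentials.

For a class of equations containing the sine-Gordon, sinh-Gordon and defocusing cubic equations, every solution whose energy has a finite first moment is uniquely and stably determined by its values on any perturbed lattice cross with asymptotic spacings $\alpha\beta<1$. There is no restriction on the size of the solution. If $\alpha\beta>1$, uniqueness fails for every equation in the class. For sine-Gordon solutions vanishing on a translated lattice cross we also settle the case $\alpha\beta=1$.

These results rest on a unique continuation theorem from discrete sets for the Klein--Gordon operator with a measurable, time-dependent, short-range potential. Its spacing condition is optimal, and its decay condition is optimal on the power scale. The proof uses a Carleman estimate in a spacelike quadrant, whose boundary terms are positive by the Poincar\'e--Wirtinger inequality.
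\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}
Many uncertainty principles can be read as uniqueness theorems for a partial differential equation with constant coefficients. One may then ask whether the principle survives a perturbation of the equation, after which the Fourier transform is no longer available. For Hardy's principle this was answered by Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2}, who treated Schr\"odinger evolutions with potentials and nonlinear terms, and reached the sharp constant. Here we do the same for Heisenberg uniqueness pairs associated with the hyperbola.

If $\psi\in L^1(\R)$, then
\begin{equation}\label{eq:free}
u(x,y)=\int_\R\psi(t)e^{-\pi i(xt+y/t)}\,dt
\end{equation}
solves the Klein--Gordon equation $\partial_x\partial_yu+\pi^2u=0$. Hedenmalm and Montes-Rodr\'iguez \cite{HM1} proved that these solutions are determined by their values on the lattice cross $(\alpha\Z\times\{0\})\cup(\{0\}\times\beta\Z)$ if and only if $\alpha\beta\le1$. This theorem has been developed in several directions \cite{CHM,HM2,Wan} and is closely tied to Fourier interpolation \cite{BHMRV}.

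The closest work to ours is that of Radchenko and Ramos \cite{RR}. They showed that the threshold is unchanged when one arm of the cross is translated. For densities $\psi$ in weighted $L^2$ spaces they also proved uniqueness and sampling theorems on irregular crosses, and they constructed counterexamples beyond the threshold. Their arguments build on the Fourier uniqueness theorem of Kulikov, Nazarov and Sodin \cite{KNS}, which combines the Poincar\'e--Wirtinger inequality with the theory of entire functions.

All these results depend on the representation \eqref{eq:free}. Beyond constant coefficients, the uniqueness theorems from discrete sets that we know of concern Schr\"odinger equations. Kehle and Ramos \cite{KR} treated logarithmically spaced zeros. Jensen, Pilod and Ramos \cite{JPR} recently reached power-like sequences of zeros, for Gevrey potentials and for the cubic equation, in a range of exponents smaller than that of the free case. Both papers compare a solution with the zero solution. For the Klein--Gordon equation, Hedenmalm \cite{H} has proposed a nonlinear extension of a related Liouville theorem. We are not aware of any result on lattice crosses that allows a potential or a nonlinearity.

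\subsection{Main results}
We address the following problem.

\begin{question}\label{q}
Is a solution of a nonlinear Klein--Gordon equation, or of a Klein--Gordon equation with a potential, determined by its values on a lattice cross? If so, what is the critical spacing?
\end{question}

Let $A=\{a_n\}_{n\in\Z}$ and $B=\{b_n\}_{n\in\Z}$ be strictly increasing and unbounded in both directions, and put
\[
\Lambda=(A\times\{0\})\cup(\{0\}\times B).
\]
We call $\Lambda$ \emph{dense} if there are $\alpha,\beta>0$ with $\alpha\beta<1$ such that
\begin{equation}\label{eq:gaps}
a_{n+1}-a_n\le\alpha,\qquad b_{n+1}-b_n\le\beta\qquad\text{for all but finitely many }n.
\end{equation}
We call it \emph{sparse} if the reverse inequalities hold, for all but finitely many $n$, with $\alpha\beta>1$.

Consider real solutions of
\begin{equation}\label{eq:NL}
\partial_x\partial_yu+V'(u)=0,\qquad V\in C^4(\R),\quad V\ge0.
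\end{equation}
Time is $x+y$, so Cauchy data are prescribed on the line $\{(s,-s)\}$. A \emph{vacuum} is a number $c$ with
\[
V(c)=0,\qquad V''(c)=\pi^2,\qquad V'''(c)=0.
\]
Examples are $c=0$ for $V=\pi^2(\cosh u-1)$ and for $V=\pi^2u^2/2+u^4$, and $c\in2\pi\Z$ for the sine-Gordon potential $V=\pi^2(1-\cos u)$. A solution is \emph{localized} if there are vacua $c_\pm$ such that
\[
\sum_\pm\int_0^\infty(1+s)\big(|u-c_\pm|^2+|\nabla u|^2\big)(\pm s,\mp s)\,ds<\infty .
\]
This is a condition on the Cauchy data alone. By conservation of energy, all such data generate a unique global solution. Kinks and breathers are localized. We denote the set of these solutions by $\cL(c_-,c_+)$ and give it the metric $\cE_1(u-v)^{1/2}$, where
\[
\cE_j(w)=\int_\R(1+|s|)^j\big(|w|^2+|\nabla w|^2\big)(s,-s)\,ds .
\]

\begin{theorem}\label{thm:main}
The following assertions hold for every equation \eqref{eq:NL}.
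\begin{enumerate}[\normalfont(I)]
\item If $\Lambda$ is dense, then two localized solutions which agree on $\Lambda$ agree on $\R^2$. Moreover, for every compact $\mathcal K\subset\cL(c_-,c_+)$ there is a constant $C$ such that
\[
\cE_0(u-v)\le C\sum_\Lambda|u-v|^2,\qquad u,v\in\mathcal K .
\]
\item If $\Lambda$ is sparse and $c$ is a vacuum, then there are distinct $u,v\in\cL(c,c)$, arbitrarily close to $c$, which agree on $\Lambda$. If $V$ is even about $c$, one may take $v\equiv c$.
\end{enumerate}
\end{theorem}

Part (I) is not perturbative. The solutions may be large, and any finite set of samples may be discarded. It follows from a linear theorem in the spacelike quadrant $\{x\ge0\ge y\}$. Throughout, $\cX$ denotes the class of functions for which $u,\partial_xu,\partial_yu$ and $\partial_x\partial_yu$ are square integrable on bounded sets. This is the regularity that finite energy data provide, and it makes $u$ continuous.

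\begin{theorem}\label{thm:linear}
Let $h:[0,\infty)\to[0,\infty)$ be nonincreasing and square integrable. Let $u\in\cX$ be a complex-valued function on $\{x\ge0\ge y\}$ such that
\begin{equation}\label{eq:ineq}
|\partial_x\partial_yu+\pi^2u|\le h(|x|)\,h(|y|)\,|u|,\qquad
\cE_+(u):=\int_0^\infty\big(|u|^2+|\nabla u|^2\big)(s,-s)\,ds<\infty .
\end{equation}
Let $\Lambda_+$ be the part of $\Lambda$ in this quadrant.
\begin{enumerate}[\normalfont(I)]
\item If $\Lambda$ is dense, then
$\cE_+(u)\le C\sum_{\Lambda_+}|u|^2$, where $C$ depends only on $h$ and $\Lambda$. In particular, if $u$ vanishes on $\Lambda_+$, then $u\equiv0$.
\item If \eqref{eq:gaps} holds with $\alpha,\beta<1$, and $u=O(e^{-\mu(|x|+|y|)})$ on $\Lambda_+$ for some $\mu>\pi$, then $u\equiv0$.
\end{enumerate}
\end{theorem}

The theorem covers all measurable complex potentials bounded by $C(1+|x|+|y|)^{-1-\delta}$ with $\delta>0$. It fails for $\delta=0$, for $\alpha\beta=1$, and for $\mu=\pi$; see Section \ref{sec:sharp}. For $h=0$, Part (I) is an asymptotic form of the sampling estimate in \cite{RR}. Part (II) is a discrete Hardy principle with a potential. For the Fourier transform itself, the sharp discrete Hardy principle is due to Lysen \cite{Ly}.

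The proof of Theorem \ref{thm:linear} follows the pattern used to exclude embedded eigenvalues of Schr\"odinger operators \cite{Kato,FH,KT}: one proves polynomial decay, then exponential decay, and finally vanishing. Here there is no fixed energy. Its role is taken by the samples, which, as in \cite{KNS,RR}, enter through the Poincar\'e--Wirtinger inequality. We use that inequality to give a sign to the boundary terms, on the two axes, of a Morawetz-type estimate \cite{Mor} and of a Carleman estimate. (Carleman estimates outside a light cone were developed in \cite{AS} for a different purpose.) Our Carleman estimate degenerates at the decay rate of the free solution $e^{-\pi(x-y)}$. We cross that rate by applying the estimate in two Lorentz frames and taking a geometric mean.

For the sine-Gordon equation we obtain the exact counterpart of the theorems of \cite{HM1,RR} on regular crosses, including the endpoint.

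\begin{theorem}\label{thm:SG}
Let $\alpha,\beta>0$ and $\theta\in\R$. The zero function is the only localized solution of $\partial_x\partial_yu+\pi^2\sin u=0$ which vanishes on $((\alpha\Z+\theta)\times\{0\})\cup(\{0\}\times\beta\Z)$ if and only if $\alpha\beta\le1$.
\end{theorem}

We leave two cases of Question \ref{q} open. We do not decide whether two arbitrary localized solutions can agree on a cross with $\alpha\beta=1$. For vacua with $V'''(c)\ne0$ we need an additional decay assumption (Remark \ref{rem:quad}).

Section \ref{sec:prelim} contains the energy estimates. In Section \ref{sec:neg} we prove Part (II) of Theorem \ref{thm:main}. Section \ref{sec:pos} proves Theorem \ref{thm:linear} and Part (I) of Theorem \ref{thm:main}. Section \ref{sec:appl} contains the proof of Theorem \ref{thm:SG}, an application to radial waves in higher dimensions, and the examples showing sharpness.

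\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
The reflection $(x,y)\mapsto(-x,-y)$ exchanges the two spacelike quadrants, so we work in only one of them. In Sections \ref{sec:prelim}--\ref{sec:pos} we use $(\pi x,-\pi y)$ as coordinates and subtract the vacuum. The domain becomes $Q=[0,\infty)^2$, the critical product of spacings becomes $\pi^2$, and the critical value of $\mu$ becomes $1$. After renaming $V$ and $h$, equation \eqref{eq:NL} reads
\begin{equation}\label{eq:NLQ}
u_{xy}=V'(u),\qquad V\ge0,\quad V(0)=V'(0)=V'''(0)=0,\quad V''(0)=1,
\end{equation}
and the differential inequality reads
\begin{equation}\label{eq:LQ}
u_{xy}=u+F,\qquad |F|\le h(x)h(y)|u| .
\end{equation}
We write $\Lambda$ for the part of the cross in $Q$, and set
\[
r=x+y,\qquad\omega=h^2,\qquad\Omega(t)=\int_0^t\omega,\qquad
E_j(u;L)=\int_L^\infty(1+s)^j(u_x^2+u_y^2+2u^2)(s,s)\,ds ,
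\]
with $E_j(u)=E_j(u;0)$. The tangential derivative on $\partial Q$ is $\dot u$. For complex functions, a product $vw$ in a quadratic expression means $\operatorname{Re}(v\overline w)$.

A \emph{boost} is a map $(x,y)\mapsto(\lambda x,y/\lambda)$ with $\lambda>0$. It preserves \eqref{eq:NLQ} and the product of the spacings. It also preserves \eqref{eq:LQ}, with $h(t)$ replaced by $h(t\min(\lambda,\lambda^{-1}))$.

For $v\in\cX$ we have $v_x(x,y)=v_x(x,0)+\int_0^yv_{xy}$. Hence $v_x$ has locally square integrable traces on horizontal lines and on the diagonal, and similarly for $v_y$ with vertical lines. Smooth functions are dense in $\cX$, which justifies the integrations by parts below. Most of them use the following identity. If $v_{xy}=\kappa v+S$ and $\kappa,\sa,\sbb$ are real and locally Lipschitz, then
\begin{equation}\label{eq:id}
\partial_x(\sbb v_y^2-\kappa\sa v^2)+\partial_y(\sa v_x^2-\kappa\sbb v^2)
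=\sa_yv_x^2+\sbb_xv_y^2-\big[(\kappa\sa)_x+(\kappa\sbb)_y\big]v^2+2S(\sa v_x+\sbb v_y).
\end{equation}

\subsection{The Poincar\'e--Wirtinger inequality}
We need a weighted version with boundary values; compare \cite{KNS,RR}.

\begin{lemma}\label{lem:PW}
For $0<\alpha<\pi$ there are $\theta\in(0,1/2)$ and $C$ with the following property. Let $I=[a,b]$ have length at most $\alpha$, and let $g>0$ satisfy $\sup_Ig\le(1+\theta)\inf_Ig$. Then, for $f\in W^{1,2}(I)$,
\[
\int_Ig\big[(1-\theta)f'^2-(1+\theta)f^2\big]\ge\theta\int_Ig\,(f'^2+f^2)-C\big[(gf^2)(a)+(gf^2)(b)\big].
\]
\end{lemma}

\begin{proof}
Subtracting the affine interpolant of $f$ does not increase $\|f'\|_2$. The classical inequality therefore gives $\|f\|_2\le\frac\alpha\pi\|f'\|_2+\sqrt\alpha\max(|f(a)|,|f(b)|)$, and so
\[
\int_Igf^2\le(1+\theta)^2\frac{\alpha^2}{\pi^2}\int_Igf'^2+C_\theta\big[(gf^2)(a)+(gf^2)(b)\big].
\]
It suffices to choose $\theta$ with $(1+2\theta)(1+\theta)^2\alpha^2\le(1-2\theta)\pi^2$.
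\end{proof}

\subsection{Energy estimates}
The weight in the next proof is a ghost weight in the sense of Alinhac \cite{Al}.

\begin{lemma}\label{lem:energy}
Let $u\in\cX$ satisfy \eqref{eq:LQ}, and let $j\in\{0,1\}$ and $0\le x_0\le y_0$. Then
\begin{equation}\label{eq:flux}
\int_{x_0}^{y_0}\big[(1+y)^ju_y^2+(1+x_0)^ju^2\big](x_0,y)\,dy+\int_{x_0}^{y_0}\big[(1+x)^ju_x^2+(1+y_0)^ju^2\big](x,y_0)\,dx
\end{equation}
and $\int_{x_0}^{y_0}(1+s)^j(u_x^2+u_y^2+2u^2)(s,s)\,ds$ are within a factor $\exp(\|h\|_2^2)$ of each other. The same holds with the roles of $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Put $w=e^{\pm(\Omega(y)-\Omega(x))}$, and use \eqref{eq:id} with $\kappa=1$, $\sa=(1+x)^jw$ and $\sbb=-(1+y)^jw$. The right-hand side equals
\[
\pm w\Big\{(1+x)^j\big[\omega(y)u_x^2+\omega(x)u^2\pm2Fu_x\big]+(1+y)^j\big[\omega(x)u_y^2+\omega(y)u^2\mp2Fu_y\big]\Big\}.
\]
Both brackets are nonnegative by \eqref{eq:LQ}. Integrate over the triangle $x_0\le x\le y\le y_0$. Since $w=1$ on the diagonal and $|\log w|\le\|h\|_2^2$, the two signs give the two inequalities.
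\end{proof}

Because the field is massive, no energy escapes to infinity along the characteristics.

\begin{lemma}\label{lem:escape}
Let $u\in\cX$ satisfy \eqref{eq:LQ} and $E_0(u)<\infty$. Then
\begin{equation}\label{eq:lines}
\int_0^\infty(u^2+u_x^2)(x,t)\,dx+\int_0^\infty(u^2+u_y^2)(t,y)\,dy
\end{equation}
is at most $CE_0(u)$ for every $t\ge0$, and tends to zero as $t\to\infty$. Moreover $E_0(u)\le C\int_{\partial Q}(u^2+\dot u^2)$. The constant depends only on $\|h\|_2$.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{lem:energy}, after splitting each half-line at the diagonal. In the same way, $\int_L^\infty(u^2+u_x^2)(x,t)\,dx\le CE_0(u;L)$ for $t\ge L$. By symmetry, the limit will follow once we show that $u(\cdot,t)\to0$ in $W^{1,2}(0,L)$ for each $L$.

The functions $u$ and $u_y$ are square integrable on the strip $[0,L+2]\times[0,\infty)$. Hence $u(\cdot,t)\to0$ in $L^2(0,L+2)$, and
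\begin{equation}\label{eq:FL1}
\int_0^\infty\|F(\cdot,y)\|_{L^2(0,L+2)}\,dy\le h(0)\int_0^\infty h(y)\|u(\cdot,y)\|_{L^2(0,L+2)}\,dy<\infty .
\end{equation}
For $0<\eta<1$ let $M_\eta u(x,y)=\eta^{-1}\int_0^\eta u(x+s,y)\,ds$, and put $z=u-M_\eta u$. Then $z_{xy}=z+F-M_\eta F$. Apply \eqref{eq:id} to $z$, with $\sbb=0$ and with $\sa=\sa(x)$ equal to $1$ on $[0,L]$ and decreasing linearly to $0$ on $[L,L+1]$. With all norms taken in $L^2(0,L+1)$, we get
\[
\sup_{t}\int_0^Lz_x^2(x,t)\,dx\le\|z_x(\cdot,0)\|^2+\int_0^\infty\|z(\cdot,y)\|^2dy+2\sup_y\|z_x(\cdot,y)\|\int_0^\infty\|(F-M_\eta F)(\cdot,y)\|\,dy .
\]
The supremum on the right is bounded uniformly in $\eta$. By \eqref{eq:FL1} and dominated convergence, the right-hand side tends to zero as $\eta\to0$. For fixed $\eta$, the function $M_\eta u_x=\eta^{-1}(u(x+\eta,t)-u(x,t))$ tends to zero in $L^2(0,L)$ as $t\to\infty$. Hence so does $u_x=z_x+M_\eta u_x$.

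For the last assertion, take $j=0$ and $x_0=0$ in Lemma \ref{lem:energy}, and let $y_0\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part (II)}\label{sec:neg}

As in \cite{KNS,RR}, we interpolate on one arm with a small error on the other, and then iterate. We build the approximate interpolants from band-limited functions. They have no loss of decay, which lets us include the nonlinear term in the iteration.

\subsection{Preliminary reductions}
After a boost, all but finitely many gaps on both half-axes are at least some $\alpha>\pi$. Add the origin to $\Lambda$. Let $\Lambda'$ be obtained from $\Lambda$ by adding the midpoints of the horizontal gaps of index $2^j$, $j\ge1$. Each arm of $\Lambda'$ is uniformly discrete, and its upper uniform density
\[
D^+(S)=\lim_{T\to\infty}T^{-1}\sup_t\#(S\cap[t,t+T])
\]
is at most $1/\alpha$. We use the following classical result; see \cite{Kah,OU}.

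\begin{theorem*}[Kahane, Beurling]
If $S\subset\R$ is uniformly discrete and $D^+(S)<\nu/\pi$, then there is a bounded linear map $d\mapsto\psi_d$ from $\ell^2(S)$ to $L^2(-\nu,\nu)$ such that $\int\psi_d(\xi)e^{is\xi}\,d\xi=d_s$ for all $s\in S$.
\end{theorem*}

Fix $\nu\in(\pi/\alpha,1)$ and $\tau>0$ with $\tau^2+\nu^2<1$. Then $\tau':=\tau/(\tau^2+\nu^2)>\tau$. For continuous $u$ on $Q$ put $\|u\|_{(\tau)}=\sup_Qe^{\tau r}|u|$. Let $\Lambda'_L=\Lambda'\cap\{r>L\}$ and $\mathcal Su=(e^{\tau r}u)|_{\Lambda'_L}$.

\subsection{Almost-interpolating solutions}
Let $d\in\ell^2(\Lambda'_L)$ be real, and let $d^1,d^2$ be its restrictions to the two arms, extended by zero. With $\zeta=\tau-i\xi$, define
\[
\mathcal Id=\operatorname{Re}\int_{-\nu}^\nu\Big(\psi_{d^1}(\xi)e^{-\zeta x-y/\zeta}+\psi_{d^2}(\xi)e^{-\zeta y-x/\zeta}\Big)\,d\xi .
\]
This function solves $u_{xy}=u$. On the horizontal arm of $\Lambda'_L$ the first term equals $e^{-\tau x}d^1$. Since $\operatorname{Re}(1/\zeta)\ge\tau'$, this term is bounded by $C\|d\|e^{-\tau x-\tau'y}$, with $C$ independent of $L$. The second term behaves symmetrically. Thus
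\[
\|\mathcal Id\|_{(\tau)}\le C\|d\|,\qquad\|\mathcal S\mathcal I-\mathrm{Id}\|\le Ce^{-(\tau'-\tau)L}.
\]
Fix $L$ so that $\mathcal S\mathcal I$ is invertible, and put $\mathcal J=\mathcal I(\mathcal S\mathcal I)^{-1}$.

We also need a right inverse of $\partial_x\partial_y-1$. Fix $\sigma$ with $\tau<\sigma<\min(1,3\tau)$, and let
\[
P(\xi,\eta)=(i\xi-\sigma)(i\eta-\sigma)-1=\sigma^2-1-\xi\eta-i\sigma(\xi+\eta).
\]
As a map $\R^2\to\R^2$, $P$ has two zeros, $\xi=-\eta=\pm\sqrt{1-\sigma^2}$, and both are nondegenerate. At infinity $|P|$ is comparable to $(1+|\xi|)(1+|\eta|)$. Hence $1/P\in L^1+L^2$. If $\|F\|_{(3\tau)}<\infty$, then $e^{\sigma r}F1_Q\in L^1\cap L^2$, so its Fourier transform divided by $P$ is integrable. Let $\mathcal GF$ be $e^{-\sigma r}$ times the inverse Fourier transform of this quotient. Then $\mathcal G$ preserves real functions and
\[
(\partial_x\partial_y-1)\mathcal GF=F\ \text{ in }Q,\qquad\|\mathcal GF\|_{(\sigma)}\le C\|F\|_{(3\tau)} .
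\]
Since $\sigma>\tau$, we also have $\|\mathcal S\mathcal GF\|_{\ell^2}\le C\|F\|_{(3\tau)}$.

\subsection{Iteration scheme and conclusion}
Let $f(s)=V'(s)-s$. By \eqref{eq:NLQ}, $|f(s)-f(t)|\le C(s^2+t^2)|s-t|$ for $|s|,|t|\le1$. For small $d$, the map
\[
u\mapsto\mathcal J\big(d-\mathcal S\mathcal Gf(u)\big)+\mathcal Gf(u)
\]
is therefore a contraction of a ball $\|u\|_{(\tau)}\le C\|d\|$. Its fixed point $u_d$ solves \eqref{eq:NLQ}, satisfies $\mathcal Su_d=d$, and depends continuously on $d$. If $V$ is even, then $u_{-d}=-u_d$. Since $u_d$ decays exponentially, $u_d(x,y)=\int_x^\infty\int_y^\infty V'(u_d)$. Hence $u_d\in C^1$ and $|\nabla u_d|\le C\|d\|e^{-\tau r}$.

Let $n$ be the number of points of $\Lambda$ with $r\le L$. Let $d$ range over a small sphere in the space of sequences supported on $n+1$ fixed points of $\Lambda'_L\setminus\Lambda$. By the Borsuk--Ulam theorem, there is $d$ on this sphere for which $u_d$ and $u_{-d}$ agree at those $n$ points. Both functions vanish on the rest of $\Lambda$, and they are distinct because $d\ne0$.

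Return to the original coordinates. On the half-line $s\ge0$ take the Cauchy data of $c+u_{\pm d}$. The two functions have the same value at the origin, so on $s<0$ we may use the same data for both: position $c+u_d(0,0)e^{s}$ and velocity zero. By finite speed of propagation, the resulting global solutions equal $c+u_{\pm d}$ in one spacelike quadrant and equal each other in the opposite one. They are distinct, agree on the whole cross, and lie within $C\|d\|$ of $c$ in $\cL(c,c)$. If $V$ is even about $c$, then $u_d=-u_{-d}$ vanishes on $\Lambda$, including the origin, so the first solution equals $c$ on the whole cross. \qed

\section{Proof of Theorem \ref{thm:linear} and of Theorem \ref{thm:main}, Part (I)}\label{sec:pos}

Let $u$ be as in Theorem \ref{thm:linear}. From now on we use the finiteness of the energy only through the conclusions of Lemma \ref{lem:escape}, which are stable under boosts. In Part (I) we may therefore assume, as already holds in Part (II), that all but finitely many gaps on both arms are at most some $\alpha<\pi$. We keep only one point from each interval $[j\eta,(j+1)\eta)$ that meets an arm. For small $\eta$ this preserves the gap condition, with a slightly larger $\alpha<\pi$, and leaves boundedly many points in each unit interval. Let $\theta$ be given by Lemma \ref{lem:PW}.

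\subsection{A Morawetz estimate}

\begin{proposition}\label{prop:morawetz}
Let $\delta=\theta/4$. There are $R$ and $C$, depending only on $h$ and $\Lambda$, such that for every $N\ge1$ the weight $g(r)=\min(1+r,N)^\delta$ satisfies
\[
\int_{\partial Q}g\,(u^2+\dot u^2)+\iint_Qg'\,(u^2+|\nabla u|^2)\le C\sum_\Lambda g\,u^2+C\sup_{[0,R]^2}u^2 .
\]
\end{proposition}

\begin{proof}
Put $h_1=\eta h+\eta^{-1}h1_{(R,\infty)}$ and $\omega_1=h_1^2$. Choosing first $\eta$ small and then $R$ large, we get $\int\omega_1\le\theta/4$. Outside $[0,R]^2$ we have $h(x)h(y)\le h_1(x)h_1(y)$. Define
\[
\sigma(x,y)=2\int_x^y\omega_1+\frac\theta2\cdot\frac{y-x}{1+r}.
\]
Then $|\sigma|\le\theta$ and
\[
\sigma_y=2\omega_1(y)+\frac{\theta(1+2x)}{2(1+r)^2},\qquad
-\sigma_x=2\omega_1(x)+\frac{\theta(1+2y)}{2(1+r)^2}.
\]
In particular, $\sigma_y-\sigma_x=2\omega_1(x)+2\omega_1(y)+\theta/(1+r)$. Use \eqref{eq:id} with $\kappa=1$, $\sa=g(1+\sigma)$ and $\sbb=g(1-\sigma)$. Its right-hand side is
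\[
g'\big[(1+\sigma)u_x^2+(1-\sigma)u_y^2-2u^2\big]+g\big[\sigma_yu_x^2-\sigma_xu_y^2+(\sigma_y-\sigma_x)u^2\big]+2F(\sa u_x+\sbb u_y).
\]
Outside $[0,R]^2$, the last term is bounded in absolute value by
\[
\tfrac32g\big[\omega_1(y)u_x^2+\omega_1(x)u_y^2+(\omega_1(x)+\omega_1(y))u^2\big].
\]
Inside the square it is bounded by $\frac\theta2g(1+r)^{-2}|\nabla u|^2+Cu^2$. Since $\theta g/(1+r)\ge4g'$, the right-hand side of \eqref{eq:id} is at least
\[
\tfrac12g'(u^2+|\nabla u|^2)-C1_{[0,R]^2}u^2 .
\]
Integrate over $[0,S]^2$ and let $S\to\infty$. The multipliers are bounded, so the two outer sides contribute nothing in the limit, by Lemma \ref{lem:escape}. We obtain
\begin{equation}\label{eq:mor}
\int_{\partial Q}g\big[(1-\theta)\dot u^2-(1+\theta)u^2\big]+\frac12\iint_Qg'(u^2+|\nabla u|^2)\le C\sup_{[0,R]^2}u^2 .
\end{equation}
Lemma \ref{lem:PW} applies on all but finitely many gaps, uniformly in $N$. On the remaining bounded part of $\partial Q$, the boundary integrand is at least $\theta g(\dot u^2+u^2)-Cu^2$. Summing over the gaps and enlarging $R$ finishes the proof.
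\end{proof}

Taking $N=1$ gives
\begin{equation}\label{eq:compacterror}
\int_{\partial Q}(u^2+\dot u^2)\le C\sum_\Lambda u^2+C\sup_{[0,R]^2}u^2 .
\end{equation}
If $u=O(e^{-r})$ on $\Lambda$, letting $N\to\infty$ gives
\begin{equation}\label{eq:poly}
\iint_Q(1+r)^{\delta-1}(u^2+|\nabla u|^2)<\infty .
\end{equation}

\subsection{A Carleman estimate}
To pass from \eqref{eq:poly} to exponential decay, we need weights that are exponential on a large set and polynomial at infinity. Such weights are concave in the radial direction. We compensate by making the concavity slow and the level curves strictly convex.

Fix $p_0\in(0,1)$, put $k=(1+\delta)/2$, and fix $0<\eps\le\theta/4$ with $p_0\sqrt{1+\eps}<1$. For $M,N\ge1$ define
\[
\rho=\sqrt{(x+y)^2+\eps(x-y)^2},\qquad
\psi(\rho)=\frac1M\int_0^M\frac{dt}{1+\rho^2N^{-2}e^{-2t}},\qquad
\phi=k\log\rho+p_0\int_0^\rho\psi .
\]
For each $N$ the function $\phi-k\log\rho$ is bounded, and it increases to $p_0\rho$ as $N\to\infty$.

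\begin{proposition}\label{prop:carleman}
There are $M,R_0,C$ such that, for every $N\ge1$ and every $U\in\cX$ with compact support in $Q\cap\{\rho\ge R_0\}$,
\[
\iint_Qe^{2\phi}\Big(\frac1{\rho^2}+\frac{\omega(x)+\omega(y)}\rho\Big)U^2\le C\iint_Qe^{2\phi}|U_{xy}-U|^2+C\sum_\Lambda e^{2\phi}U^2 .
\]
\end{proposition}

Note that $U$ is not required to vanish on $\partial Q$.

\begin{proof}
All constants below are independent of $N$, and we enlarge $R_0$ finitely many times.

\medskip
\noindent\textbf{Step 1: the weight.} Let $p=d\phi/d\rho=k/\rho+p_0\psi$. The integrand defining $\psi$ depends only on $\log\rho-t$. Direct differentiation gives $0\le-\rho\psi'\le\min(2\psi,1/M)$ and $\rho^2|\psi''|\le C\psi$. Consequently,
\begin{equation}\label{eq:p}
p\ge\frac1{2\rho},\qquad0\le-p'\le\frac{p^2}k,\qquad-\rho p'\le\frac k\rho+\frac1M,\qquad\rho|p'|+\rho^2|p''|\le Cp .
\end{equation}
The derivatives of $\phi$ of order $j=1,2,3$ are thus $O(p\rho^{1-j})$. On $Q$ we have
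\[
0\le\rho_x\rho_y=\rho^{-2}\big((x+y)^2-\eps^2(x-y)^2\big)\le1 .
\]
Put $\kappa=1-\phi_x\phi_y+\phi_{xy}$ and $\kappa_0=(1-p_0^2)/2$. For $\rho\ge R_0$ we then have $p\le1$ and
\begin{equation}\label{eq:kappa}
\kappa_0\le\kappa\le1+C/\rho,\qquad|\nabla\kappa|\le C/\rho .
\end{equation}
The Hessian form of $\phi$ is
\begin{equation}\label{eq:hess}
H(\zeta_1,\zeta_2)=\frac{4\eps p}{\rho^3}(y\zeta_1-x\zeta_2)^2+p'(\rho_x\zeta_1+\rho_y\zeta_2)^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2: the interior terms.} Set
\[
v=e^\phi U,\qquad G=e^\phi(U_{xy}-U),\qquad Dv=\rho_yv_x+\rho_xv_y,\qquad Zv=xv_x-yv_y .
\]
Then $v_{xy}=\kappa v+S$ with $S=pDv+G$. Euler's identity for $\rho$ gives $\rho v_x=yDv+\rho_xZv$ and $\rho v_y=xDv-\rho_yZv$. Hence $|\nabla v|^2\le C((Dv)^2+\rho^{-2}(Zv)^2)$. By \eqref{eq:p} and \eqref{eq:hess}, and since $k>1/2$, there is $\gamma=\gamma(\eps,k)>0$ such that
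\begin{equation}\label{eq:pos}
H(v_y,v_x)+2p^2(Dv)^2\ge\frac{4\eps p}{\rho^3}(Zv)^2+\Big(2-\frac1k\Big)p^2(Dv)^2\ge2\gamma\Big(p^2(Dv)^2+\frac p\rho|\nabla v|^2\Big).
\end{equation}
Likewise,
\begin{equation}\label{eq:neg}
H(\phi_y,\phi_x)\ge4p^2p'\ge-4\Big(\frac k\rho+\frac1M\Big)\frac p\rho\ge-\gamma\kappa_0\frac p\rho ,
\end{equation}
once $M$ and $R_0$ are large. We now fix $M$.

Take $\sa=\phi_y$ and $\sbb=\phi_x$ in \eqref{eq:id}. With $m=\phi_{xy}+\gamma p/\rho$, add to it the identity
\[
\partial_x(mvv_y)+\partial_y(mvv_x)=2mv_xv_y+2m\kappa v^2+2mSv+v(m_yv_x+m_xv_y).
\]
The sum of the left-hand sides is the divergence of
\[
J=\big(\phi_xv_y^2-\kappa\phi_yv^2+mvv_y,\ \ \phi_yv_x^2-\kappa\phi_xv^2+mvv_x\big),
\]
and we find
\[
\operatorname{div}J=H(v_y,v_x)+2p^2(Dv)^2+\frac{2\gamma p}\rho(v_xv_y+\kappa v^2)+H(\phi_y,\phi_x)v^2+\mathcal R,
\]
where
\[
\mathcal R=2pG\,Dv+2mSv+v(m_yv_x+m_xv_y)-(\phi_y\phi_{xxy}+\phi_x\phi_{xyy})v^2 .
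\]
Let
\[
\cN=p^2(Dv)^2+\frac p\rho\big(|\nabla v|^2+v^2\big).
\]
By \eqref{eq:kappa}, \eqref{eq:pos} and \eqref{eq:neg}, we have $\operatorname{div}J\ge\gamma\kappa_0\cN+\mathcal R$. Since $|m|\le Cp/\rho$ and $|\nabla m|\le Cp/\rho^2$, we also have $|\mathcal R|\le C|G|\cN^{1/2}+C\rho^{-1/2}\cN$. For large $R_0$ it follows that
\begin{equation}\label{eq:div}
\operatorname{div}J\ge\tfrac12\gamma\kappa_0\cN-CG^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the boundary terms.} Write $J=(J_1,J_2)$. The divergence theorem gives
\[
\int_0^\infty J_2(x,0)\,dx+\int_0^\infty J_1(0,y)\,dy+\iint_Q\operatorname{div}J=0 .
\]
On $y=0$ we have $\rho_x=\sqrt{1+\eps}$ and $\rho_y=(1-\eps)/\sqrt{1+\eps}$. Since $\eps\le\theta/4$, for large $R_0$ we get
\[
J_2(x,0)\ge p\big[(1-\theta)v_x^2-(1+\theta)v^2\big].
\]
The same holds on the other axis. By the last bound in \eqref{eq:p}, Lemma \ref{lem:PW} applies with $g=p$ on every gap that meets the support of $v$. Together with \eqref{eq:div}, this gives
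\begin{equation}\label{eq:first}
\iint_Q\cN+\int_{\partial Q}p\,\dot v^2\le C\iint_QG^2+C\sum_\Lambda v^2 .
\end{equation}
As $\cN\ge v^2/(2\rho^2)$, this proves the part of the proposition that does not involve $\omega$.

\medskip
\noindent\textbf{Step 4: the region near the axes.} Apply \eqref{eq:id} again, now with $\sa=-\Omega(x)/\rho$ and $\sbb=-\Omega(y)/\rho$. The function $\Omega$ is bounded and $\rho^{-2}\le2p/\rho$. By \eqref{eq:kappa}, the right-hand side is therefore at least
\[
\kappa_0\frac{\omega(x)+\omega(y)}\rho v^2-C\cN-CG^2 .
\]
On $y=0$ we have $\sbb=0$, so the boundary integrand is $\sa v_x^2\ge-Cpv_x^2$. The other axis is symmetric. Integrating and using \eqref{eq:first} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
We first prove Part (II). It contains the uniqueness statement in Part (I).

\medskip
\noindent\textbf{Step 1.} We claim that if $u=O(e^{-r})$ on $\Lambda$, then $e^{qr}u\in L^2(Q)$ for every $q<1$.

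Fix $p_0\in(q,1)$ with $p_0>0$. Since $\omega$ is nonincreasing and integrable, $t\omega(t)\to0$. Hence
\[
F^2\le\omega(x)\omega(y)u^2\le o(1)\,\frac{\omega(x)+\omega(y)}\rho\,u^2\qquad(\rho\to\infty).
\]
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Apply Proposition \ref{prop:carleman} to $U=\chi(\rho/R)(1-\chi(\rho/S))u$. If $R$ is fixed large enough, independently of $N$ and $S$, the contribution of $F$ is absorbed by the left-hand side.

On $\Lambda$ we have $e^{\phi}\le\rho^ke^{p_0\sqrt{1+\eps}\,r}$, so the sum over $\Lambda$ is bounded uniformly in $N$ and $S$. So is the error produced by the inner cutoff. The error produced by the outer cutoff is at most
\[
C_N\iint_{S\le\rho\le2S}\rho^{2k-2}(u^2+|\nabla u|^2).
\]
It tends to zero as $S\to\infty$ by \eqref{eq:poly}, because $2k-2=\delta-1$. Letting $S\to\infty$ and then $N\to\infty$, we find $\iint_{\rho\ge2R}\rho^{2k-2}e^{2p_0\rho}u^2<\infty$. Since $\rho\ge r$, the claim follows.

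\medskip
\noindent\textbf{Step 2.} Now let $u=O(e^{-\mu r})$ on $\Lambda$, with $\mu>1$. Choose $\lambda>1$ with $\lambda\alpha<\pi$ and $\lambda<\mu$. Step 1 applies to both $u(\lambda x,y/\lambda)$ and $u(x/\lambda,\lambda y)$. Thus
\[
e^{q(x/\lambda+\lambda y)}u\in L^2(Q),\qquad e^{q(\lambda x+y/\lambda)}u\in L^2(Q)\qquad\text{for all }q<1 .
\]
By the Cauchy--Schwarz inequality, $e^{q_1r}u\in L^2(Q)$ with $q_1=q(\lambda+\lambda^{-1})/2$. Since $\lambda\ne1$, we can choose $q<1$ so that $q_1>1$.

\medskip
\noindent\textbf{Step 3.} By Lemma \ref{lem:escape}, $u\to0$ as $r\to\infty$, and by Step 2, $u_{xy}$ is integrable. Hence
\[
u(x,y)=\int_x^\infty\int_y^\infty(u+F).
\]
The value of the integral at $(x,y)$ involves only points with larger $r$. Young's inequality therefore gives, for every $R\ge0$,
\begin{equation}\label{eq:volterra}
\|e^{q_1r}u\|_{L^2(r\ge R)}\le\frac{1+h(0)h(R/2)}{q_1^2}\,\|e^{q_1r}u\|_{L^2(r\ge R)} .
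\end{equation}
For large $R$ the factor is less than $1$, so $u$ has compact support. Then \eqref{eq:volterra} holds with $R=0$ and arbitrarily large $q_1$, and $u\equiv0$. This proves Part (II).

\medskip
\noindent\textbf{Step 4.} Suppose that the inequality in Part (I) fails. By Lemma \ref{lem:escape}, there are solutions $u_n$ of \eqref{eq:LQ}, with the same $h$, such that $\int_{\partial Q}(u_n^2+\dot u_n^2)=1$ and $\sum_\Lambda u_n^2\to0$. The same lemma bounds their energies and the quantities \eqref{eq:lines}. The $u_n$ are thus uniformly bounded and uniformly H\"older continuous. A subsequence converges locally uniformly, and weakly in $\cX$ on every square, to a function $u$.

The inequality \eqref{eq:LQ} passes to the limit, and $u$ has finite energy by weak lower semicontinuity. Since $u$ vanishes on $\Lambda$, Steps 1--3 give $u\equiv0$. The right-hand side of \eqref{eq:compacterror} for $u_n$ then tends to zero along the subsequence, which is a contradiction. \qed

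\subsection{Proof of Theorem \ref{thm:main}, Part (I)}
We show that the nonlinear conservation laws produce a potential of exactly the form allowed in Theorem \ref{thm:linear}. For $u\in\cX$ put
\[
e_u(s)=(u_x^2+u_y^2+2u^2)(s,s)+u_x^2(s,0)+u_y^2(0,s),\qquad\omega_u(t)=\int_t^\infty e_u(s)\,ds .
\]

\begin{lemma}\label{lem:decay}
Let $u\in\cX$ solve \eqref{eq:NLQ}, with $E_1(u)\le K$. Then
\[
\int_0^\infty(1+s)e_u(s)\,ds\le C_K,\qquad u(x,y)^4\le C_K\,\omega_u(x)\,\omega_u(y).
\]
\end{lemma}

\begin{proof}
On the diagonal we have $u(s,s)^2\le C_K/(1+s)$, and hence $V(u)\le C_Ku^2$ there. Write $V=V(u)$. The equation gives $\partial_y(u_x^2)=2\partial_xV$ and $\partial_x(u_y^2)=2\partial_yV$. Therefore, for $j=0,1$,
\[
\partial_y\big[(1+x)^ju_x^2+2(1+y)^jV\big]=\partial_x\big[(1+y)^ju_y^2+2(1+x)^jV\big].
\]
Integrating over a triangle shows that \eqref{eq:flux}, with $u^2$ replaced by $2V$, is at most $C_KE_j(u;x_0)$. This and its mirror image prove the first assertion. They also give
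\begin{equation}\label{eq:three}
\int_x^\infty V(u(x,t))\,dt\le C_K\omega_u(x),\qquad\int_0^yV(u(t,y))\,dt\le\frac{C_K}{1+y},\qquad\int_0^yu_x^2(t,y)\,dt\le C_K .
\end{equation}

By symmetry we may assume $x\le y$. Integrate $\partial_x(u_y^2)=2\partial_yV$ over $[0,x]\times[y,Y]$ and let $Y\to\infty$. Since $V\ge0$, the second bound in \eqref{eq:three} gives
\begin{equation}\label{eq:tail}
\int_y^\infty u_y^2(x,t)\,dt\le\int_y^\infty u_y^2(0,t)\,dt\le\omega_u(y).
\end{equation}
The function $\Psi(s)=\int_0^s\sqrt{2V}$ is nondecreasing, and $|\Psi(s)|\sim s^2/2$ near zero. So $\min(s^2,1)\le C|\Psi(s)|$. Integrating horizontally from $(y,y)$ and using \eqref{eq:three}, we get
\[
|\Psi(u(x,y))|\le C_K(1+y)^{-1/2},\qquad|u(x,y)|\le C_K(1+\sqrt y).
\]
The first bound controls $u$ for large $y$, and the second for bounded $y$. Thus $|u|\le C_K$, $u^2\le C_K|\Psi(u)|$, and $\Psi(u(x,y))\to0$ as $y\to\infty$. Finally, by \eqref{eq:three} and \eqref{eq:tail},
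\[
|\Psi(u(x,y))|\le\int_y^\infty\big(\sqrt{2V}\,|u_y|\big)(x,t)\,dt\le C_K\sqrt{\omega_u(x)\omega_u(y)} .\qedhere
\]
\end{proof}

Let two localized solutions agree on a dense cross. By Lemma \ref{lem:decay}, each tends to its vacuum along the axes, so they have the same vacua. Let $u,v$ be their normalized restrictions to a spacelike quadrant, with $E_1(u),E_1(v)\le K$, and let $w=u-v$. Since $V''(s)=1+O(s^2)$ on bounded sets, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:diff}
|w_{xy}-w|\le C_K(u^2+v^2)|w|\le h(x)h(y)|w|,\qquad h^2=C_K(\omega_u+\omega_v).
\end{equation}
This $h$ is bounded and nonincreasing, and $\|h\|_2\le C_K$. By Theorem \ref{thm:linear}, $w\equiv0$ in each spacelike quadrant. The two solutions thus have the same Cauchy data, and they coincide.

For the stability estimate it suffices to treat one quadrant. By \eqref{eq:diff} and Lemma \ref{lem:energy} with $j=1$, we have $\int(1+s)e_w\le C_KE_1(w)$. The Cauchy--Schwarz inequality then gives
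\[
\|\omega_u-\omega_v\|_{L^1}\le C_KE_1(u-v)^{1/2}.
\]
Suppose that the estimate fails for pairs $u_n,v_n\in\mathcal K$ with constants tending to infinity. By compactness, we may pass to a subsequence along which $\omega_{u_n}$ and $\omega_{v_n}$ converge in $L^1$ with summable errors. Then $\sup_n(\omega_{u_n}+\omega_{v_n})$ is bounded, nonincreasing and integrable. So all the differences $u_n-v_n$ satisfy \eqref{eq:LQ} with one and the same $h$. This contradicts Theorem \ref{thm:linear}, Part (I). \qed

\begin{remark}\label{rem:quad}
If $V'''(c_\pm)\ne0$, as for the double-well potential, then $u^2+v^2$ in \eqref{eq:diff} must be replaced by $|u|+|v|$. Theorem \ref{thm:linear} still gives uniqueness among finite energy solutions satisfying $|u-c_\pm|\le C(1+|x|+|y|)^{-1-\delta}$ in the spacelike quadrants, for some $\delta>0$.
\end{remark}

\section{Applications}\label{sec:appl}

We now return to the coordinates of the introduction.

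\subsection{The critical case for the sine-Gordon equation}

\begin{proof}[Proof of Theorem \ref{thm:SG}]
If $\alpha\beta>1$, a nonzero solution is given by Theorem \ref{thm:main}, Part (II), because $V=\pi^2(1-\cos u)$ is even. For $\theta=0$ one may also use the classical breather
\[
u(x,y)=4\arctan\left(\frac{\sqrt{\alpha\beta-1}\,\sin\big(\pi(x/\alpha+y/\beta)\big)}{\cosh\big(\pi\sqrt{\alpha\beta-1}\,(x/\alpha-y/\beta)\big)}\right).
\]

Let $\alpha\beta\le1$, and let $u$ be a localized solution vanishing on the cross. Its vacua are zero. By \eqref{eq:diff} with $v=0$, Lemma \ref{lem:escape} applies in both spacelike quadrants. Put $u_1=u(\cdot,0)$ and $u_2=u(0,\cdot)$. Integrating $\partial_y(u_x^2)=-2\partial_xV(u)$ and $\partial_x(u_y^2)=-2\partial_yV(u)$ over these quadrants gives
\[
\|u_1'\|_2^2=2\int_\R V(u_2),\qquad\|u_2'\|_2^2=2\int_\R V(u_1).
\]
We have $2V(s)<\pi^2s^2$ for $s\ne0$. Applying the Poincar\'e--Wirtinger inequality on each gap, as in \cite{RR}, we get
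\[
\|u_1'\|_2\le\pi\|u_2\|_2\le\beta\|u_2'\|_2\le\pi\beta\|u_1\|_2\le\alpha\beta\|u_1'\|_2 .
\]
The first inequality is strict unless $u_2=0$. Hence $u_2=0$, and then $u_1=0$. By the last assertion of Lemma \ref{lem:escape}, the Cauchy data vanish.
\end{proof}

\subsection{Radial waves in higher dimensions}
For radial solutions in higher dimensions no moment condition is needed, and the nonlinearity may have either sign.

\begin{corollary}\label{cor:radial}
Let $d\ge2$, and let $f\in C^1(\R)$ satisfy $|f'(s)|\le C|s|^q$ for $|s|\le1$, where $q(d-1)>2$. Let $u,v\in C(\R;W^{1,2}(\R^d))\cap C^1(\R;L^2(\R^d))$ be real radial solutions of
\[
\partial_t^2u-\Delta_zu+\pi^2u+f(u)=0
\]
which are bounded in $W^{1,2}$. Let $\{t_n\}_{n\in\Z}$ be increasing and unbounded in both directions, with $\limsup_{|n|\to\infty}(t_{n+1}-t_n)<1$. If $u=v$ on the spheres $\{t=t_n,\ |z|=|t_n|\}$ with $t_n\neq0$, then $u$ and $v$ have the same Cauchy data.
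\end{corollary}

This applies, for instance, to all finite energy radial solutions of the defocusing cubic equation in $\R^{1+3}$.

\begin{proof}
Put $x=(t+|z|)/2$, $y=(t-|z|)/2$ and $w=|z|^{(d-1)/2}(u-v)$. The region $|z|\ge|t|$ becomes $\{x\ge0\ge y\}$, and the spheres become a dense cross. Fix $R>0$. By the radial Sobolev inequality \cite{Str}, $|u|+|v|\le C_R|z|^{-(d-1)/2}$ for $|z|\ge R$. In that region we therefore have
\[
|\partial_x\partial_yw+\pi^2w|\le C_R\big(|z|^{-2}+|z|^{-q(d-1)/2}\big)|w| .
\]
In the triangle $|t|\le|z|\le R$, replace $w$ by the solution of $\partial_x\partial_yw+\pi^2w=0$ with the same Cauchy data on the noncharacteristic side $|z|=R$. The new function belongs to $\cX$, satisfies \eqref{eq:ineq}, and vanishes at all but finitely many points of the cross. By Theorem \ref{thm:linear} it is zero. Since $R$ is arbitrary, $u=v$ for $|z|>|t|$.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:linear}}\label{sec:sharp}
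Write $t=\pi(x+y)$ and $z=\pi(x-y)$, so that $\partial_x\partial_y+\pi^2=\pi^2(\partial_t^2-\partial_z^2+1)$. All three examples have $\cE_+(u)<\infty$.

\begin{enumerate}[\normalfont(I)]
\item The function $u=(1+z)^{-2}\sin t$ satisfies $(\partial_t^2-\partial_z^2+1)u=-6(1+z)^{-2}u$ and vanishes on the lattice cross with $\alpha=\beta=1$. So the condition $\alpha\beta<1$ cannot be relaxed. This differs from the free case, where the endpoint is included.
\item For $k>0$, the von Neumann--Wigner function \cite{vNW}
\[
\varphi(z)=\frac{\sin kz}{1+(2kz-\sin2kz)^2}
\]
satisfies $|\varphi''+k^2\varphi|\le C(1+z)^{-1}|\varphi|$ for $z\ge0$. Hence $u=\varphi(z)\sin(\sqrt{1+k^2}\,t)$ satisfies \eqref{eq:ineq} with $h(s)=C(1+s)^{-1/2}$, which just fails to be square integrable. It vanishes on the lattice cross with $\alpha=\beta=(1+k^2)^{-1/2}$, and this spacing is arbitrarily small.
\item The free solution $u=e^{-z}$ shows that Part (II) of the theorem fails for $\mu=\pi$.
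\end{enumerate}

\begin{remark}
Suppose that a localized solution is periodic in $x+y$ with period $T<2$. It agrees with its time reversal on the lines $x+y\in\frac T2\Z$, and hence on a dense cross. By Theorem \ref{thm:main} it is even in time. The same holds for all its time translates, so it is static. Within our class of solutions, this recovers Coron's theorem \cite{Cor} that the frequency of a breather cannot exceed the mass. Theorem \ref{thm:main} can thus be seen as a form of that theorem, and of Weinstein's converse on a half-line \cite{Wei}, in which periodicity is replaced by a condition on a discrete set of points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} S. Alexakis and A. Shao, \emph{Global uniqueness theorems for linear and nonlinear waves}, J. Funct. Anal. \textbf{269} (2015), 3458--3499.

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

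\bibitem{BHMRV} A. Bakan, H. Hedenmalm, A. Montes-Rodr\'iguez, D. Radchenko and M. Viazovska, \emph{Fourier uniqueness in even dimensions}, Proc. Natl. Acad. Sci. USA \textbf{118} (2021), e2023227118.

\bibitem{CHM} F. Canto-Mart\'in, H. Hedenmalm and A. Montes-Rodr\'iguez, \emph{Perron--Frobenius operators and the Klein--Gordon equation revisited}, J. Eur. Math. Soc. \textbf{16} (2014), 31--66.

\bibitem{Cor} J.-M. Coron, \emph{P\'eriode minimale pour une corde vibrante de longueur infinie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 127--129.

\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. \textbf{155} (2010), 163--187.

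\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem{H} H. Hedenmalm, \emph{Liouville phenomenon for the Klein--Gordon equation in $1+1$ dimensions}, arXiv:2603.03868.

\bibitem{HM1} H. Hedenmalm and A. Montes-Rodr\'iguez, \emph{Heisenberg uniqueness pairs and the Klein--Gordon equation}, Ann. of Math. (2) \textbf{173} (2011), 1507--1527.

\bibitem{HM2} H. Hedenmalm and A. Montes-Rodr\'iguez, \emph{The Klein--Gordon equation, the Hilbert transform, and dynamics of Gauss-type maps}, J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757.

\bibitem{JPR} T. S. Jensen, D. Pilod and J. P. G. Ramos, \emph{Discrete unique continuation for Schr\"odinger equations}, arXiv:2611.17073.

\bibitem{Kah} J.-P. Kahane, \emph{Sur les fonctions moyenne-p\'eriodiques born\'ees}, Ann. Inst. Fourier \textbf{7} (1957), 293--314.

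\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{KR} C. Kehle and J. P. G. Ramos, \emph{Uniqueness of solutions to nonlinear Schr\"odinger equations from their zeros}, arXiv:2201.05109.

\bibitem{KT} H. Koch and D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. \textbf{267} (2006), 419--449.

\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{Ly} T. K. Lysen, \emph{A discrete Hardy uncertainty principle}, arXiv:2605.03679.

\bibitem{Mor} C. S. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A \textbf{306} (1968), 291--296.

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.

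\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{Functions with disconnected spectrum}, University Lecture Series 65, Amer. Math. Soc., 2016.

\bibitem{RR} D. Radchenko and J. P. G. Ramos, \emph{Perturbed lattice crosses and Heisenberg uniqueness pairs}, arXiv:2410.04557.

\bibitem{Str} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Wan} Z. Wan, \emph{Heisenberg uniqueness pairs for a hyperbola branch: supercritical nonuniqueness for shifted lattice crosses}, arXiv:2607.17159.

\bibitem{Wei} A. Weinstein, \emph{Periodic nonlinear waves on a half-line}, Comm. Math. Phys. \textbf{99} (1985), 385--388.

\end{thebibliography}

\end{document}
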